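\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Blind Deconvolution with Nonnegativity Constraints: H\"older Stability in Function Spaces and Applications in Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of two unknown, compactly supported, nonnegative functions on $\R^d$, $d\ge2$, from one noisy copy of their convolution. For almost every pair we prove a global H\"older stability estimate, and we give a reconstruction method with a H\"older rate and polynomial cost. No initial guess, source condition or knowledge of the exact supports is needed. The constraint is essential: without it, stability is at best logarithmic. The H\"older exponent has the optimal order in the smoothness of the functions. The same results hold for Fourier phase retrieval. The main tool is a quantitative Lefschetz theorem for zero sets of entire functions of exponential type.
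\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear ill-posed equation
\begin{equation}\label{eq-op}
F(f,h):=f*h=g,\qquad f\ge0,\quad h\ge0 .
\end{equation}
Both the object $f$ and the point spread function (psf) $h$ are unknown functions or measures of bounded support in $\R^d$, $d\ge2$, and $g$ is known up to an error $\delta$. We ask how accurately $f$ and $h$ can be recovered as $\delta\to0$, and what the convex constraint contributes. For $h(x)=f(-x)$ we have $\hat g=|\hat f|^2$, so \eqref{eq-op} contains Fourier phase retrieval.

One source of these questions is fluorescence microscopy. St\"uck, Burger and Hohage \cite{SBH} reconstruct an object jointly with an unknown phase function in the psf of a 4Pi microscope, using the iteratively regularized Gau{\ss}-Newton method (IRGNM) with convex constraints. They prove a convergence rate under a projected source condition with a small source element, which in particular requires a good initial guess. Their experiments show more than this theory explains. The reconstruction fails without nonnegativity, and projecting the unconstrained iterates does not repair it. Does a single image really determine object and psf at an algebraic rate, and is the sign constraint the reason? We answer both questions affirmatively for a generic psf which is spatially invariant but otherwise completely unknown.

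General regularization theory \cite{KNS} obtains rates from source and nonlinearity conditions, which are not known to hold for typical solutions of \eqref{eq-op}. The methods for blind deconvolution in \cite{BuS,JR} approximate a solution of minimal norm, which need not be the true pair. For pixel images, generic uniqueness follows from the irreducibility of polynomials in several variables \cite{BrS,Hayes}. Sanz and Huang \cite{SH} related uniqueness for functions to the irreducibility of entire functions, and examples of nonuniqueness are given in \cite{NX}. Closest to our work is the proposal of Lane and Bates \cite{LB} to separate the zero set of $\hat g$ in $\C^d$ into the ``zero sheets'' of $\hat f$ and $\hat h$. It came without error bounds, and such direct techniques were found to be very sensitive to noise \cite{BL}.

The known stability results are mostly negative. Phase retrieval in infinite dimensions is never uniformly stable \cite{CCD,GKR}. Barnett, Epstein, Greengard and Magland \cite{BEGM} showed that the discrete Fourier problem is badly conditioned for smooth objects and loose support bounds. The estimate in \cite{St} contains terms that the data do not control, and the one in \cite{ZZ} concerns sparse finite signals. For an unknown psf of product form, logarithmic rates were proved in \cite{GLL}. We know of no earlier algebraic stability estimate for \eqref{eq-op} in function spaces.

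Our results have three parts.
\begin{itemize}
\item If $(f,h)$ satisfies an explicit transversality condition, then every nonnegative pair that fits the data is within $\mc O(\delta^\theta)$ of an obvious solution. An approximation of this accuracy can be computed in polynomial time (Theorem \ref{thm-main}).
\item The condition holds almost surely for Gaussian random functions of finite smoothness, conditioned to be nonnegative. Their mean and their Lipschitz support are arbitrary (Theorem \ref{thm-generic}).
\item Without the sign constraint no bound better than $(\log\frac1\delta)^{-3}$ holds, for any pair in the interior of the prescribed support region. Moreover, $\theta$ has the optimal order in the smoothness (Proposition \ref{prop-lower}).
\end{itemize}
The main difficulty is that the zero sheets are noncompact and transcendental, while noisy data reveal only a bounded part of them. Even if $\hat f$ is irreducible, this part could consist of many pieces that join far away. Proposition \ref{prop-conn} excludes this.

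Our exponents are small, and the method is meant to establish rates, not to compete numerically. We do not treat spatially varying psfs, and we do not prove that the IRGNM reaches a small residual. For nongeneric psfs, such as radial ones, we obtain uniqueness only.

Section \ref{sec-main} states and proves the deterministic theorem. Section \ref{sec-appl} verifies its hypothesis, proves the lower bounds, and gives the consequences for regularization methods and phase retrieval.

\section{Stability and reconstruction under nonnegativity constraints}\label{sec-main}

\subsection{Formulation of the theorem}

Scaling or shifting $f$ can be compensated in $h$. To remove this freedom, let $\mc P$ be the set of probability measures on the closed unit ball $\B\subset\R^d$ with barycenter $0$, and put $\mc C:=\mc P\times\mc P$. We identify densities with measures and write $D_x$ for the Dirac mass at $x$. Errors are measured in the norm
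\[
\|\mu\|_*:=\sup\Big\{\int\varphi\,d\mu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.
\]
On bounded sets this norm is weaker than all $L^p$ norms, and it also covers binning into pixels and photon counting. For pairs we add the two norms. The obvious factorizations of $g=f*h$ form the set
\[
\mc S:=\{(f,h),\ (h,f),\ (g,D_0),\ (D_0,g)\}.
\]

For $\zeta=\xi+i\eta\in\C^d$ let $\hat f(\zeta):=\int e^{-i\zeta\cdot x}df(x)$ and $s_f(\eta):=\max_{x\in\supp f}\eta\cdot x$. The dot is bilinear, and for holomorphic functions $\nabla$ is the complex gradient. Note that $s_g=s_f+s_h$. We write $U=\hat f$, $V=\hat h$, $G=UV$ and introduce the normalized quantities
\[
(u,u'):=e^{-s_f(\eta)}(U,\nabla U),\qquad (v,v'):=e^{-s_h(\eta)}(V,\nabla V),
\]
\[
(\gamma,\gamma'):=e^{-s_g(\eta)}(G,\nabla G)=(uv,\ u'v+uv').
\]
All derivatives of $U$ at $\zeta$ have norm at most $U(i\eta)\le e^{s_f(\eta)}$. Hence $u,u',v,v'$ are bounded by $1$ and $2$-Lipschitz, and
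\begin{equation}\label{eq-pos}
|u(\zeta)|+|u'(\zeta)|\le 2u(i\eta).
\end{equation}

Let $\kappa,M\ge1$. We call $(f,h)\in\mc C$ \emph{$(\kappa,M)$-regular} if the convex hulls of $\supp f$ and $\supp h$ each contain a ball of radius $1/\kappa$, and
\begin{subequations}\label{eqs-reg}
\begin{align}
|u|+|u'|,\ \ |v|+|v'|&\ge(\kappa+|\zeta|)^{-M}&&\text{on }\C^d,\label{reg-a}\\
|u|+|v|+|u'\wedge v'|&\ge(\kappa+|\zeta|)^{-M}&&\text{on }\C^d,\label{reg-b}\\
|\gamma|+|\omega_k\cdot\gamma'|&\ge(\kappa+|k|+|\zeta|)^{-M}&&\text{on }\C\omega_k\label{reg-c}
\end{align}
\end{subequations}
for all $k\in\Z^d\setminus\{0\}$, where $\omega_k:=k/|k|$. These conditions say that the two zero sheets are smooth, that they cross transversally, and that $G$ has simple zeros on lattice lines, each with a polynomial margin. Neither irreducibility nor connectedness is assumed.

\begin{thm}\label{thm-main}
Let $d\ge2$, let $(f,h)\in\mc C$ be $(\kappa,M)$-regular, and set $g=f*h$ and
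\[
\theta:=\frac1{272(d+1)(2d+3)M}.
\]
There is a constant $C_0=C_0(d,M)$ such that the following holds for $0<\delta\le(C_0\kappa)^{-1/\theta}$.
\begin{enumerate}
\item Every $(\mu,\nu)\in\mc C$ with $\|\mu*\nu-g\|_*\le\delta$ satisfies
\[
\dist\big((\mu,\nu),\mc S\big)\le C_0\delta^\theta .
\]
\item Let $g_\delta$ be a finite signed measure with $\|g_\delta-g\|_*\le\delta$. From $\delta$, $M$ and finitely many local averages of $g_\delta$, the method (R1)--(R3) below computes $f_\delta,h_\delta$ such that, up to their order,
\[
\|f_\delta-f\|_*+\|h_\delta-h\|_*\le C_0\delta^\theta .
\]
It uses at most $C_0\delta^{-2}$ arithmetic operations, comparisons and evaluations of elementary functions.
\end{enumerate}
\end{thm}

In part 1 the pair $(\mu,\nu)$ need not be regular, smooth, or close to $(f,h)$. By part 2, for fixed $d$ and $M$, both the work and the inverse noise level required for accuracy $\eps$ are polynomial in $\kappa/\eps$.

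\subsection{Proof of the theorem}

We use the scales
\[
R:=\delta^{-(4d+4)\theta},\qquad \sigma:=R^{-4M},\qquad \ell:=\sigma^{17},\qquad\text{so that}\quad \delta=\ell^{2d+3}.
\]
By the choice of $C_0$ we have $R\ge\kappa$, and $R$ is as large as needed in terms of $d$ and $M$. In this subsection $C,c>0$ depend only on $d$, and $B_r$ is the open ball of radius $r$ about $0$ in $\C^d$. For $\zeta\in B_{2R^3}$ and $|k|\le R$ the right hand sides in \eqref{eqs-reg} are at least $\sigma$.

By \eqref{reg-a}, the set $Z:=\{U=0\}$ is a complex manifold. We first show that it is connected within a polynomial distance. The argument adapts the Morse theoretic proof of the Lefschetz hyperplane theorem \cite{AF,Bott}, which was combined with quantitative transversality on compact manifolds in \cite{Don}. In place of compactness we use a weight that confines the gradient flow.

\begin{prop}\label{prop-conn}
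Let $f\in\mc P$ satisfy the ball condition and the bound for $u$ in \eqref{reg-a}. If $R\ge\kappa$ is sufficiently large in terms of $d$ and $M$, then any two points of $Z\cap B_{2R}$ are joined by a path in $Z\cap B_{R^3+1}$.
\end{prop}

\begin{proof}
\emph{The weight.} Mollifying $s_f$ gives a smooth convex function $s$ with $|\nabla s|\le1$ and $|s-s_f|\le1$. If $a$ is the center of the ball in the convex hull of $\supp f$, then $s(\eta)\ge a\cdot\eta+|\eta|/R-1$. Set
\[
w(\zeta):=s(\eta)-\frac{s(\eta)-a\cdot\eta}{R}+\frac{3|\eta|^2-|\zeta|^2}{3R^5}+L(\zeta),
\]
where $L$ is a real linear functional of norm at most $R^{-3}$. The first two terms together are convex, and $3|\eta|^2-|\zeta|^2=|\eta|^2-\operatorname{Re}(\zeta\cdot\zeta)$. So $w$ is strictly plurisubharmonic. Since $|\eta|^2/R^5\le|\eta|/R^2$ on $\overline B_{R^3}$, we have
\begin{equation}\label{eq-w}
w\ge s-5\ \text{ on }B_{2R},\qquad w\le s+2-\tfrac R3\ \text{ on }\partial B_{R^3},\qquad |\nabla w|\le2\ \text{ on }\overline B_{R^3}.
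\end{equation}
Define
\[
\Phi:=\log|U|-s\le1,\qquad \Psi:=\log|U|-w,\qquad T:=\{\Phi\le2\log\sigma\}\supset Z .
\]
By Sard's theorem we can choose $L$ such that all critical points of $\Psi$ in $\C^d\setminus Z$ are nondegenerate. By \eqref{eq-w} we have $\Psi\le6$ on $B_{2R}$. A point of $\partial B_{R^3}$ with $\Psi\le6$ has $\Phi\le8-R/3<2\log\sigma$, so it lies in the interior of $T$.

\emph{Avoiding critical points.} As $\log|U|$ is pluriharmonic, the real Hessian $H$ of $\Psi$ satisfies $H(x,x)+H(ix,ix)<0$ for $x\ne0$. If $H$ is positive definite on a real subspace $E$, then $E\cap iE=\{0\}$, and so $\dim E\le d$. Let $N$ be the set of points whose trajectory under $\dot\zeta=-\nabla\Psi$ converges to a critical point. By the stable manifold theorem, $N$ is a countable union of submanifolds of dimension at most $d$.

Let $\zeta_1,\zeta_2\in Z\cap B_{2R}$. The cones over $N$ with vertices $\zeta_1$ and $\zeta_2$ are null sets, because $d+1<2d$. This is where we use $d\ge2$. Hence there is a polygon $\Gamma\subset B_{2R}\setminus N$ with two edges from $\zeta_1$ to $\zeta_2$.

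\emph{Flowing into $T$.} Along a trajectory that starts in $\Gamma\setminus T$ we have $\Psi\le6$, so it cannot reach $\partial B_{R^3}$ before $T$. If it never reached $T$, it would stay in a compact subset of $\C^d\setminus Z$ and converge to a critical point. This is excluded, so it reaches $T$ in finite time.

On $T\cap\overline B_{R^3}$ we have $|u|\le e\sigma^2$ and hence $|u'|\ge\sigma/2$. Thus $|\nabla\log|U||=|u'|/|u|\ge10$ there, and $\langle\nabla\Phi,\nabla\Psi\rangle>0$ by \eqref{eq-w}. The flow therefore crosses $\partial T$ transversally. Consequently the first hitting point, extended by the identity on $T$, is a continuous function on $\Gamma$. It maps $\Gamma$ to a path from $\zeta_1$ to $\zeta_2$ in $T\cap\overline B_{R^3}$.

\emph{Retracting onto $Z$.} From each point $\zeta_0$ of this path solve
\[
\dot\zeta=-U(\zeta_0)\,\overline{\nabla U(\zeta)}\,/\,|\nabla U(\zeta)|^{2},\qquad 0\le t\le1 .
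\]
Then $U(\zeta(t))=(1-t)U(\zeta_0)$. As long as $|\zeta-\zeta_0|\le1$ we have $|u|\le e^2\sigma^2$ and $|u'|\ge\sigma/2$, so the speed is at most $C\sigma$. The solution thus exists up to $t=1$. It ends in $Z\cap B_{R^3+1}$ and depends continuously on $\zeta_0$, and $\zeta_1,\zeta_2$ do not move.
\end{proof}

Only the product $G$ is observed, so the paths must also keep away from the other sheet.

\begin{lem}\label{lem-path}
Any two points of $Z\cap B_{2R}$ at which $|v|\ge\sigma$ are joined by a path in $Z\cap B_{R^3+2}$ on which $|\gamma'|\ge\sigma^3/2$.
\end{lem}

\begin{proof}
By \eqref{reg-b}, $Z\cap\{V=0\}$ is a closed submanifold of $Z$ of real codimension $2$. The path in Proposition \ref{prop-conn} can therefore be chosen to avoid it. Let $b$ be the orthogonal projection of $\overline{\nabla V}$ onto the tangent space of $Z$. Then $\nabla V\cdot b=|b|^2$, and by \eqref{reg-b}
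\[
e^{-s_h}|b|=|u'\wedge v'|/|u'|\ge\sigma/2\qquad\text{where }|v|\le\sigma/2 .
\]
Move each point $\zeta_0$ of the path along $\dot\zeta=Vb/|b|^2$ for the time $\max\{0,\log(\sigma^2/|v(\zeta_0)|)\}$. This flow stays in $Z$ and satisfies $V(\zeta(t))=e^tV(\zeta_0)$. As long as $|\zeta-\zeta_0|\le1$, its speed is at most $2e^{1+t}|v(\zeta_0)|/\sigma$. So no point moves by more than $2e\sigma$. The resulting path has the same endpoints, and $|v|\ge\sigma^2/2$ on it. Finally, $|\gamma'|=|u'||v|\ge\sigma|v|$ on $Z\cap B_{2R^3}$.
\end{proof}

Next we recover a measure from approximate zeros of its transform. For numbers $P=(P_k)_{|k|_\infty\le n}$ consider the cut-off Fej\'er sum
\[
\mc F_nP(x):=\frac{\chi(x)}{(2\pi)^d}\operatorname{Re}\sum_{|k|_\infty\le n}P_k\,e^{ik\cdot x}\prod_{j=1}^d\Big(1-\frac{|k_j|}{n+1}\Big),
\]
where $\chi(x):=\min\{1,(3-|x|)_+\}$. Every probability measure $\mu$ on $2\B$ satisfies
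\begin{equation}\label{eq-fejer}
\|\mc F_nP-\mu\|_*\le Cn^{-1/2}+Cn^{d/2}\max_k|P_k-\hat\mu(k)| .
\end{equation}
Indeed, for a test function $\varphi$ the product $\chi\varphi$ extends to a periodic $2$-Lipschitz function, whose Fej\'er means converge uniformly at the rate $n^{-1}\log n$. The second term comes from Parseval's identity.

In the rest of this subsection let $n:=\lfloor R^{1/(2d+2)}\rfloor$ and $K:=\{k\in\Z^d:0<|k|_\infty\le n\}$. Let $\Lambda=(\Lambda_k)_{k\in K}$ be a family of finite subsets of $\{0<|\lambda|\le R\}$. We say that $\Lambda$ \emph{represents} $\mu$ if, for each $k$, there is an injection from $\Lambda_k$ into the zeros of $\lambda\mapsto\hat\mu(\lambda\omega_k)$, counted with multiplicity, which moves points by at most $R^{-3}$ and covers all zeros with $|\lambda|\le R/2$. We define
\[
\mc H\Lambda:=\mc F_nP,\qquad P_0:=1,\qquad P_k:=\prod_{\lambda\in\Lambda_k}E(|k|/\lambda),\qquad E(z):=(1-z)e^z .
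\]

\begin{lem}\label{lem-had}
If $\Lambda$ represents a probability measure $\mu$ on $2\B$ with barycenter $0$, then $\|\mc H\Lambda-\mu\|_*\le C\delta^\theta$.
\end{lem}

\begin{proof}
The function $\phi(z):=\hat\mu(z\omega_k)$ satisfies $\phi(0)=1$, $\phi'(0)=0$ and $|\phi(z)|\le e^{2|\operatorname{Im}z|}$. By Jensen's formula it has at most $2er$ zeros $\lambda_j$ in $|z|\le r$. In particular $|\lambda_j|\ge1/(2e)$. Hadamard's factorization theorem gives
\begin{equation}\label{eq-had}
\phi(z)=\prod_jE(z/\lambda_j).
\end{equation}
Choose a circle about $|k|$, with radius in $[\frac12,1]$, at distance at least $c/R$ from all zeros. On this circle $|z|\le CR^{1/4}$ and $|\phi|\le e^2$.

The zeros not covered by $\Lambda_k$ contribute a factor $1+\mc O(R^{-1/2})$ to \eqref{eq-had}, because $\sum_{|\lambda_j|>R/2}|\lambda_j|^{-2}\le C/R$. Each of the other $\mc O(R)$ factors is multiplied by $1+\mc O(R^{-2})$ when $\lambda_j$ is replaced by its partner in $\Lambda_k$. Hence $\prod_{\lambda\in\Lambda_k}E(z/\lambda)-\phi(z)=\mc O(R^{-1/2})$ on the circle, and by the maximum principle also at its center. Now \eqref{eq-fejer} gives the bound $CR^{-1/(4d+4)}=C\delta^\theta$.
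\end{proof}

At complex frequencies, data errors located outside the convex hull of $\supp g$ are amplified exponentially, whereas errors inside it are harmless. We call a signed measure $\tilde g$ \emph{admissible} if $\|\tilde g-g\|_*\le C\ell$ and $\tilde g$ is supported within distance $C\ell$ of $\supp g$.

\begin{lem}\label{lem-pert}
Let $\tilde g$ be admissible, with Fourier transform $\tilde G$.
\begin{enumerate}
\item On $B_{2R^3}$ we have $|\tilde G-G|+|\nabla\tilde G-\nabla G|\le\sigma^{16}e^{s_g}$.
\item Let $\zeta\in B_{R^3+2}$ and a unit vector $\omega\in\C^d$ satisfy $|\gamma(\zeta)|\le3\sigma^{13}$ and $|\omega\cdot\gamma'(\zeta)|\ge\sigma^3/2$. Let $\sigma^9\le\rho\le\sigma^4$. Then each of $G(\zeta+\lambda\omega)$ and $\tilde G(\zeta+\lambda\omega)$ has exactly one zero in $|\lambda|<\rho$, counted with multiplicity, and none on $|\lambda|=\rho$.
\end{enumerate}
\end{lem}

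\begin{proof}
On the $C\ell$-neighborhood of the convex hull of $\supp g$, the functions $e^{-i\zeta\cdot x}$ and $x_je^{-i\zeta\cdot x}$ have supremum and Lipschitz constant at most $CR^3e^{s_g(\eta)}$. Their real and imaginary parts extend to $\R^d$ with the same bounds. Since $CR^3\ell\le\sigma^{16}$, part 1 follows.

On $|\lambda|=\rho$, both functions in part 2 differ from $\lambda\,\omega\cdot\nabla G(\zeta)$ by at most
\[
C(\sigma^{13}+\rho^2)e^{s_g(\eta)}<\tfrac12\sigma^3\rho\, e^{s_g(\eta)} .
\]
Rouch\'e's theorem gives the claim.
\end{proof}

For $k\in K$, call $\lambda$ a \emph{line zero} if $G(\lambda\omega_k)=0$ and $|\lambda|<2R$. By \eqref{reg-c}, each line zero is simple and belongs to exactly one of $U$ and $V$. If it belongs to $U$, then $|v|\ge\sigma$ there, so Lemma \ref{lem-path} applies to it. By Lemma \ref{lem-pert}, the line zeros for a given $k$ are at least $\sigma^4$ apart. All of this also holds with $f$ and $h$ exchanged.

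We can now state the reconstruction method.
\begin{itemize}
\item[(R1)] Let $\varphi_z$, $z\in\ell\Z^d\cap3\B$, be the tensor product hat functions of the grid $\ell\Z^d$. Set
\[
c_z:=\int\varphi_z\,dg_\delta,\qquad \tilde g:=\sum_{c_z>\ell^{d+1}}c_zD_z,\qquad W(\xi+i\eta):=\tilde G(i\eta).
\]
\item[(R2)] Let $S_0$ consist of the points of $\sigma^{16}(\Z+i\Z)^d\cap B_{R^3+3}$ at which
\[
|\tilde G|\le\sigma^{13}W\qquad\text{and}\qquad|\nabla\tilde G|\ge\sigma^4W .
\]
For $k\in K$, consider those $\lambda\in\sigma^{16}(\Z+i\Z)$ with $|\lambda|\le R$ for which $\lambda\omega_k$ satisfies the first inequality. Let $S_k$ be a maximal $\sigma^5$-separated subset of them.
\item[(R3)] Form the graph whose vertices are the points of $S_0$ and the points $\lambda\omega_k$ with $k\in K$, $\lambda\in S_k$. Join two vertices if their distance is at most $\sigma^8$. The connected components split $(S_k)_{k\in K}$ into at most two families $\Lambda^1,\Lambda^2$, as shown below. Taking missing families to be empty, return $\mc H\Lambda^1$ and $\mc H\Lambda^2$.
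\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Part 1.} We first trim $\mu$ and $\nu$. This is the step that needs their nonnegativity. It quantifies the fact, used for pixel images in \cite{BEGM}, that the support of a convolution of nonnegative factors bounds their supports.

Partition $\R^d$ into cubes of side $\ell$. Delete from $\mu$ all cubes of $\mu$-mass at most $\ell^{d+1}$, and do the same for $\nu$. This removes mass at most $C\ell$. Let $I$ and $J$ be cubes retained for $\mu$ and $\nu$, and put $\varphi:=(\ell-\dist(\cdot,I+J))_+$. Then
\[
\int\varphi\,dg\ge\int\varphi\,d(\mu*\nu)-\delta\ge\ell\,\mu(I)\nu(J)-\delta>0 .
\]
So $I+J$ lies within distance $C\ell$ of $\supp g$. Normalizing and centering the trimmed measures gives probability measures $\tilde\mu,\tilde\nu$ on $2\B$ within $C\ell$ of $\mu,\nu$, and $\tilde g:=\tilde\mu*\tilde\nu$ is admissible. Write $\tilde G=\tilde U\tilde V$ for the transforms.

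Consider the set
\[
\mc D:=\{(\zeta,\omega):\ \zeta\in Z\cap B_{R^3+2},\ \omega\in\C^d,\ |\omega|=1,\ |\omega\cdot\gamma'(\zeta)|\ge\sigma^3/2\}.
\]
By Lemma \ref{lem-pert} and the argument principle, the number of zeros of $\tilde U(\zeta+\lambda\omega)$ in $|\lambda|<\sigma^9$ is a locally constant function on $\mc D$ with values in $\{0,1\}$. Each nonempty fiber of $\mc D$ over a point $\zeta$ is path connected and contains $\overline{\gamma'}/|\gamma'|$. By Lemma \ref{lem-path}, all pairs $(\lambda\omega_k,\omega_k)$ coming from line zeros of $U$ therefore lie in one path component of $\mc D$.

Hence the zeros of $\tilde G$ next to the line zeros of $U$ either all belong to $\tilde U$ or all belong to $\tilde V$, simultaneously for all $k\in K$. The same holds for the line zeros of $V$. Conversely, suppose $\tilde G(\lambda\omega_k)=0$ with $|\lambda|\le R/2$. Then $|\gamma(\lambda\omega_k)|\le\sigma^{16}$. By \eqref{reg-c} and Lemma \ref{lem-pert}, $\lambda$ is the unique zero of $\tilde G$ within $\sigma^9$ of some line zero.

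Let $\Lambda^f$ and $\Lambda^h$ be the families of line zeros of $U$ and $V$ with $|\lambda|\le R$. We have shown that $(\tilde\mu,\tilde\nu)$ is represented by one of
\[
(\Lambda^f,\Lambda^h),\quad(\Lambda^h,\Lambda^f),\quad(\Lambda^f\cup\Lambda^h,\emptyset),\quad(\emptyset,\Lambda^f\cup\Lambda^h).
\]
These also represent the four elements of $\mc S$. Lemma \ref{lem-had} and the triangle inequality prove part 1.

\emph{Part 2.} We have $|c_z-\int\varphi_z\,dg|\le\sqrt d\,\delta/\ell\le\ell^{d+1}$. So every retained $z$ satisfies $\int\varphi_z\,dg>0$, and every coefficient of $\tilde g$ differs from $\int\varphi_z\,dg$ by at most $2\ell^{d+1}$. There are at most $C\ell^{-d}$ coefficients, and $\sum_z(\int\varphi_z\,dg)D_z$ is within $\sqrt d\,\ell$ of $g$. Thus $\tilde g$ is admissible. From \eqref{eq-pos}, \eqref{reg-a} and Lemma \ref{lem-pert} we obtain
\begin{equation}\label{eq-W}
\sigma^2/5\le e^{-s_g}W\le2\qquad\text{on }B_{2R^3}.
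\end{equation}

A point that passes the first test in (R2) therefore has $|\gamma|\le3\sigma^{13}$. Conversely, every point of $B_{2R^3}$ within $C\sigma^{16}$ of a zero of $G$ passes that test. By \eqref{reg-c} and Lemma \ref{lem-pert}, the candidates for $S_k$ lie in discs of radius $\sigma^9$ around the line zeros, which are $\sigma^4$ apart. Hence $S_k$ contains at most one point of each disc, and exactly one if the zero satisfies $|\lambda|\le R/2$.

Every vertex of the graph satisfies $|uv|\le3\sigma^{13}$ and $|u|+|v|\ge|\gamma'|\ge\sigma^6/6$. For $S_0$ this follows from \eqref{eq-W}, and for the other vertices from \eqref{reg-c}. So one of $|u|,|v|$ is at least $\sigma^6/12$ and the other is at most $36\sigma^7$. We say that the vertex has type $f$ if $|u|$ is the small one, and type $h$ otherwise. Since $u$ is $2$-Lipschitz, adjacent vertices have the same type. A point of $S_k$ has type $f$ exactly when its line zero belongs to $U$.

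Any two line zeros of $U$, on the same or on different lines, are joined by a path as in Lemma \ref{lem-path}. The grid points within $C\sigma^{16}$ of this path pass both tests in (R2), by \eqref{eq-W} and Lemma \ref{lem-pert}. So all vertices $\lambda\omega_k$ of type $f$ lie in one component, and likewise those of type $h$. The two families in (R3) thus represent $f$ and $h$, and Lemma \ref{lem-had} gives the error bound.

Finally, at most $C\ell^{-2d}\le C/\delta$ grid points are examined, each at cost $C\ell^{-d}$. The separated sets and the components can be found in quadratic time.
\end{proof}

\section{Random objects, regularization and phase retrieval}\label{sec-appl}

\subsection{Regularity of almost every pair}

Let $\Omega\subset\frac12\B$ be a nonempty open set with Lipschitz boundary. It need not be convex or connected. Let $X$ be a real Gaussian random element of $L^1(\Omega)$ with arbitrary mean. We say that $X$ has \emph{order} $m\ge1$ if
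\begin{equation}\label{eq-order}
\Big|\int\psi\varphi\Big|\le C\,\|\varphi\|_{C^m}\Big(\operatorname{Var}\int\psi X\Big)^{1/2}\qquad\text{for all }\psi\in L^\infty(\Omega),\ \varphi\in C_c^\infty(\Omega).
\end{equation}
If $X\ge0$, let $X^\circ\in\mc P$ be obtained by normalizing and centering $X$.

For examples, let $\Xi_r$ be the centered stationary Gaussian field with spectral density $(1+|\xi|^2)^{-r}$, where $r>d/2$ is an integer. Then $\operatorname{Var}\int\psi\,\Xi_r=c\|\psi\|^2_{H^{-r}}$.
\begin{itemize}
\item For any nonnegative $f_0\in L^1(\Omega)$ and any $\eps>0$, the perturbation $f_0+\eps\,\Xi_r$ has order $r$.
\item Let $\varrho(x):=(\frac14-|x|^2)_+$ and $p\in\mathbb N$. The object $\varrho^p(1+\Xi_r)$, which has a soft edge, has order $r+p$ on $\Omega=\{\varrho>0\}$. This follows from $\|\varphi/\varrho^p\|_{C^r}\le C\|\varphi\|_{C^{r+p}}$.
\end{itemize}
Both fields are nonnegative with positive probability, since the law of $\Xi_r$ has full support in $C(\overline\Omega)$.

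\begin{thm}\label{thm-generic}
Let $X$ have order $m$. Let $Y$ be either an independent field of order $m$, possibly on another set, or the reflection $Y(x)=X(-x)$. There are $M\le C_dm$, with $C_d$ depending only on $d$, and $C<\infty$ such that for all $\kappa\ge1$
\[
\mathbb P\big(X\ge0,\ Y\ge0,\ (X^\circ,Y^\circ)\text{ is not }(\kappa,M)\text{-regular}\big)\le C/\kappa .
\]
In particular, almost every nonnegative realization is regular.
\end{thm}

\begin{proof}
By \eqref{eq-order}, the integral of $X$ over any ball in $\Omega$ is almost surely nonzero. So $\supp X=\overline\Omega$ almost surely, and the ball condition holds for large $\kappa$. Define $u,u',v,v'$ from $X$ and $Y$ before normalization. In this proof $A$ denotes varying constants that depend only on $d$, and $R$ is any number that is large in terms of the two laws.

The event $E_R:=\{\|X\|_{L^1},\|Y\|_{L^1}\le R\}$ has probability at least $1-C/R$. On $E_R$ the functions $u,u',v,v'$ are bounded by $R$ and $2R$-Lipschitz.

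\emph{Step 1: covariances.} Take one or two points $\zeta_j\in B_{2R}$, and suppose that the points $\zeta_j,-\overline{\zeta_j}$ are all at least $t$ apart, where $t\le1$. We claim that the covariance of $\big(u(\zeta_j),u'(\zeta_j)\big)_j$, viewed as a real vector, is at least $(t/R^m)^A$. By \eqref{eq-order} it suffices to realize each unit vector as the corresponding vector of a real $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|_{C^m}\le(R^m/t)^A$, keeping the weights $e^{-s_X(\eta_j)}$.

Since $\Omega$ is Lipschitz, it contains a ball of radius $c/R$ on which $\eta_j\cdot x\ge s_X(\eta_j)-2$. Let $b_j\ge0$ be a standard bump of integral $1$ in this ball, and put $\varphi_j(x):=b_j(x)e^{i\xi_j\cdot x}$. Then
\[
\hat\varphi_j(\zeta_j)\ge e^{s_X(\eta_j)-2},\qquad|\nabla\hat\varphi_j(\zeta_j)|\le e^{s_X(\eta_j)},\qquad\|\varphi_j\|_{C^{m+7}}\le R^{Am}.
\]
Consider the polynomial $\prod_z\big((\zeta-z)\cdot\overline{(\zeta_j-z)}/|\zeta_j-z|^2\big)^2$, where $z$ runs through the at most three other points. Multiply it by an affine function to obtain $q_j$ such that $q_j\hat\varphi_j$ has the prescribed value and gradient at $\zeta_j$. Then $q_j$ has degree at most $7$ and coefficients at most $(R/t)^A$, and it vanishes to second order at the other points. The transform of a conjugate function $\overline\psi$ is $\overline{\hat\psi(-\overline\zeta)}$. Therefore $\varphi:=2\operatorname{Re}\sum_jq_j(-i\nabla)\varphi_j$ has the required properties.

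\emph{Step 2: small values.} Let $\Sigma\subset B_{2R}$ lie in a real subspace of dimension $q$. Let $J(\zeta)$ be a vector of components of $(u,u',v,v')(\zeta)$ whose covariance is at least $(t/R^m)^A$ for $\zeta\in\Sigma$. Let $Q$ be a real polynomial map, from a finite list depending only on $d$, whose zero set $\mc N$ has codimension greater than $q$. We claim that on $E_R$, outside an event of probability $R^{-d-1}$,
\begin{equation}\label{eq-small}
|Q(J(\zeta))|\ge(t/R^m)^A\qquad\text{for all }\zeta\in\Sigma .
\end{equation}

We use two facts. The H\"ormander--{\L}ojasiewicz inequality \cite{Hor} states that $|Q(y)|\ge c(1+|y|)^{-A}\dist(y,\mc N)^{A'}$ for some exponents $A,A'$. By \cite{Wong}, the points of a ball of radius $4R$ within distance $\rho\le1$ of $\mc N$ have volume at most $R^A\rho^{q+1}$.

Suppose that $|Q(J)|\le(\eps/R)^A$ somewhere on $\Sigma$. By the first fact, $J$ is then within $CR\eps$ of $\mc N$ at some point of a fixed $\eps$-net of $\Sigma$. The net has at most $(CR/\eps)^q$ points, and at each of them $J$ has density at most $(R^m/t)^A$. By the second fact, the probability is at most $(R^m/t)^A\eps$. Choosing $\eps$ as a suitable power of $t/R^m$ proves \eqref{eq-small}.

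\emph{Step 3: the bounds on $B_R$.} Up to constant factors, each left hand side in \eqref{eqs-reg} has the form $|Q(J)|$. For \eqref{reg-c} we take $J=(u,\omega_k\cdot u',v,\omega_k\cdot v')$, so that $Q$ does not depend on $k$. We consider all $k$ with $|k|\le R$.

First apply Step 2 to $(u,u')$ on $\{|\xi|\ge1\}\cap B_{2R}$, where the codimension is $2d+2>2d$. If $X\ge0$, then \eqref{eq-pos} gives $u(i\eta)\ge R^{-Am}$ for $|\eta|\le R$. The same holds for $v$. By the Lipschitz bound there is $t_1=R^{-Am}$ such that $|u|,|v|\ge t_1$ on $\{|\xi|\le t_1\}\cap B_R$. On this set all left hand sides are at least $t_1^2$.

It remains to treat $|\xi|\ge t_1$. Let $Y$ be independent of $X$. Step 1 applies to both fields with $t=t_1$. The zero sets for \eqref{reg-a} and \eqref{reg-b} have real codimension $2d+2>2d$, because complex $2\times d$ matrices of rank at most one have complex codimension $d-1$. The zero set for \eqref{reg-c} is
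\[
\{u=\omega_k\cdot u'=0\}\cup\{v=\omega_k\cdot v'=0\}\cup\{u=v=0\}.
\]
It has real codimension $4$, while the line has real dimension $2$. So Step 2 applies in all cases.

Now let $Y$ be the reflection of $X$, so that $(v,v')(\zeta)=(u,-u')(-\zeta)$. At real points this equals $(\overline u,\overline{u'})$, and we apply Step 2 with $J$ formed from $u,u'$ only. For \eqref{reg-a} the codimension is again $2d+2$. For \eqref{reg-b} the zero set is given by $u=0$ and the linear dependence of $\operatorname{Re}u'$ and $\operatorname{Im}u'$, so its codimension is $d+1>d$. For \eqref{reg-c} it is $\{u=0\}$, of codimension $2>1$. By the Lipschitz bound, the resulting estimates persist for $|\eta|\le t_2$ with some $t_2=R^{-Am}\le t_1$. If $|\xi|\ge t_1$ and $|\eta|\ge t_2$, then Step 1 applies to the two points $\zeta$ and $-\zeta$ with $t=t_2$, and the count for independent fields is valid.

Step 2 has been used $\mc O(R^d)$ times. Thus, outside an event of probability $C/R$, nonnegative $X$ and $Y$ make all left hand sides at least $R^{-Am}$ for $|\zeta|<R$ and $|k|\le R$.

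\emph{Step 4: conclusion.} We may assume that $\kappa$ is large. Summing over all powers of two $R\ge\kappa$ gives an exceptional probability $C/\kappa$. Given $\zeta$ and $k$, use the least such $R$ with $R\ge\kappa+|k|+|\zeta|$, omitting $|k|$ for \eqref{reg-a} and \eqref{reg-b}. The masses of $X$ and $Y$ are at most $2\kappa$, so normalization loses at most a factor $(2\kappa)^2$. Centering replaces $(u,u')$ by $e^{i\xi\cdot a}(u,u'+iau)$ with $|a|\le\frac12$, and similarly for $v$. This loses a constant factor. Hence \eqref{eqs-reg} holds with $M=Am$.
\end{proof}

\subsection{Necessity of the constraint and order of the exponent}

We now construct approximate solutions from odd differences of translates. Such differences were identified in \cite{BEGM} as a cause of ill-conditioning in discrete phase retrieval.

\begin{prop}\label{prop-lower}
Let $(f,h)\in\mc C$ be any pair supported in the interior of $\B$.
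\begin{enumerate}
\item For all small $\delta$ there are signed measures $\mu,\nu$ on $\B$ with mass $1$ and barycenter $0$ such that
\[
\|\mu*\nu-g\|_*\le\delta,\qquad\dist\big((\mu,\nu),\mc S\big)\ge c\,(\log\tfrac1\delta)^{-3}.
\]
In every translation invariant norm, $\mu$ and $\nu$ are at most twice as large as $f$ and $h$.
\item Let $p\ge6$ be a multiple of $3$. Let $f$ and $h$ be translates of products of $\varrho^p$ with positive functions in $C^p(\frac12\B)$. Then for all small $\delta$ there is $(\mu,\nu)\in\mc C$ such that
\[
\|\mu*\nu-g\|_*\le\delta,\qquad\dist\big((\mu,\nu),\mc S\big)\ge c\,\delta^{3/p}.
\]
\end{enumerate}
Here $c>0$ depends on $(f,h)$. If $h$ is the reflection of $f$, then $\nu$ is the reflection of $\mu$.
\end{prop}

\begin{proof}
For $\eps>0$ and $N\ge1$ set
\[
\tau:=\tfrac1{16}(D_{\eps e_1}-D_{-\eps e_1})^{*3},\qquad T_\pm:=\sum_{j=0}^N\frac{(\pm\tau)^{*j}}{j!},\qquad\mu:=T_+*f,\quad\nu:=T_-*h .
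\]
The measure $\tau$ is odd and has total variation $\frac12$, and $\hat\tau(\xi)=\frac i2\sin^3(\eps\xi_1)$. So $T_\pm$ have mass $1$, barycenter $0$, total variation less than $2$ and support in $3N\eps\B$. Moreover,
\begin{equation}\label{eq-T}
T_+*T_--D_0=\sum_{j=N+1}^{2N}a_j\tau^{*j},\qquad|a_j|\le2^j/j!\,.
\end{equation}
Evaluating the transforms at a fixed $\xi\in\R^d$ with $\xi_1\hat f(\xi)\ne0$ gives $\|\mu-f\|_*\ge c\eps^3$, uniformly in $N$. We also have $\|\mu-f\|_*+\|\nu-h\|_*\le C\eps$. So for small $\eps$ the pair stays away from the elements of $\mc S$ that differ from $(f,h)$, and its distance to $\mc S$ is at least $c\eps^3$.

The total variation of \eqref{eq-T} is at most $2^{1-N}$. Part 1 follows by taking $N=\lceil\log_2(2/\delta)\rceil$ and $\eps=c/N$, with $c$ so small that the supports remain in $\B$.

For part 2 take $N=p/3$. Up to the translation, $|\partial_1^jf|\le C\varrho^{p-j}$ almost everywhere for $j\le p$. Hence
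\[
|\tau^{*j}*f|\le C\eps^{3j}(\varrho+\eps)^{p-3j},\qquad 0\le j\le N .
\]
Since $f\ge c\varrho^p$, there is $C_1$ such that $\mu\ge0$ where $\varrho\ge C_1\eps$, and $|\mu|\le C\eps^p$ elsewhere. The same holds for $\nu$. Taking positive parts, normalizing and centering thus changes $(\mu,\nu)$ by $\mc O(\eps^p)$ and yields an element of $\mc C$. By \eqref{eq-T} its residual is at most $C\|\tau^{*N}*f\|_{L^1}+C\eps^p\le C\eps^p$. Choose $\eps=c\,\delta^{1/p}$.
\end{proof}

For the random objects $\varrho^p(1+\Xi_{p+d})$, Theorems \ref{thm-main} and \ref{thm-generic} give a H\"older exponent of at least $c_d/p$. The field $\Xi_{p+d}$ is almost surely of class $C^p$. So on the event $1+\Xi_{p+d}>0$, part 2 shows that no exponent above $3/p$ is possible. The order $1/M$ of $\theta$ is therefore optimal.

The loss in part 1 cannot be undone by a subsequent projection, in line with the experiments in \cite{SBH}. Suppose that $f$ is continuous and that $\int f\,\partial_1^3\varphi\ne0$ for some $\varphi\in C_c^\infty(\{f>0\})$. Then $\mu\to f$ uniformly as $\delta\to0$, so $\mu_+=\mu$ on $\supp\varphi$ for small $\delta$. Testing with $\varphi$ gives $\|\mu_+-f\|_*\ge c(\log\frac1\delta)^{-3}$.

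\subsection{Results for regularization, phase retrieval and arbitrary psfs}

Stability estimates yield rates for variational regularization by a standard argument \cite{CY}.

\begin{cor}
Let $(f,h)$ be regular with $f,h\in H^s(\R^d)$, $s>0$, and let $\|g_\delta-g\|_{L^2(2\B)}\le\delta$. Let $(\mu_\delta,\nu_\delta)\in\mc C$ be bounded in $H^s\times H^s$ with $\|\mu_\delta*\nu_\delta-g_\delta\|_{L^2(2\B)}=\mc O(\delta)$. Then, up to the order of the factors,
\[
\|\mu_\delta-f\|_{L^2}+\|\nu_\delta-h\|_{L^2}=\mc O\big(\delta^{\theta s/(s+d+1)}\big),\qquad\delta\to0 .
\]
This applies to all minimizers over $\mc C$ of
\[
\|\mu*\nu-g_\delta\|_{L^2(2\B)}^2+\delta^2\big(\|\mu\|_{H^s}^2+\|\nu\|_{H^s}^2\big).
\]
\end{cor}

\begin{proof}
Densities that are bounded in $L^2$ stay away from $D_0$. So part 1 of Theorem \ref{thm-main} gives the rate $\delta^\theta$ in $\|\cdot\|_*$, and hence in $H^{-d-1}$ by Sobolev embedding. Now interpolate with $H^s$. Minimizers satisfy both hypotheses, as one sees by comparing with $(f,h)$.
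\end{proof}

The corollary also applies to the constrained IRGNM of \cite{SBH}, for any initial guess, whenever its iterates stay bounded and meet the discrepancy principle.

Photon counts are covered directly. Binning at scale $N^{-1/(d+2)}$ shows that the empirical measure of $N$ independent samples from $g$ has expected error $\mc O(N^{-1/(d+2)})$ in $\|\cdot\|_*$. Thus (R1)--(R3) with $\delta=N^{-1/(d+3)}$ has error $\mc O(N^{-\theta/(d+3)})$ with probability tending to one.

For phase retrieval let $\check f$ denote the reflection of $f$. By Theorem \ref{thm-generic}, the next result holds for almost every nonnegative object.

\begin{cor}
Let $(f,\check f)$ be regular. Suppose that $|\hat f(k)|^2$ is known up to an error $\eps$ for all $k\in\Z^d$ with $|k|_\infty\le n:=\lceil\eps^{-2/(d+1)}\rceil$. Then, as $\eps\to0$, every $\mu\in\mc P$ that matches these data within $\eps$ satisfies
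\[
\min\{\|\mu-f\|_*,\|\mu-\check f\|_*\}=\mc O\big(\eps^{\theta/(d+1)}\big).
\]
An approximation of this accuracy can be computed in time polynomial in $1/\eps$.
\end{cor}

\begin{proof}
By \eqref{eq-fejer}, the Fej\'er sum of the data is within $C\eps^{1/(d+1)}$ of both $g=f*\check f$ and $\mu*\check\mu$. Apply both parts of Theorem \ref{thm-main}. Since $g\ne D_0$, the pair $(\mu,\check\mu)$ cannot approach $(g,D_0)$ or $(D_0,g)$.
\end{proof}

Finally, uniqueness needs no genericity of the psf, provided it is narrower than the object. This includes radial psfs and compactly supported 4Pi psfs with constant phase.

\begin{cor}
Let $f,f_1\in\mc P$ both satisfy the hypothesis of Proposition \ref{prop-conn} for some $\kappa$ and $M$. Let $h,h_1\in\mc P$ be arbitrary with $\operatorname{diam}\supp h_1<\operatorname{diam}\supp f$. If $f*h=f_1*h_1$, then $f=f_1$ and $h=h_1$.
\end{cor}

\begin{proof}
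We use the theorem of Titchmarsh and Cartwright \cite{Levin}: for $\mu\in\mc P$ and a real unit vector $\omega$, the function $\hat\mu(\lambda\omega)$ has $(s_\mu(\omega)+s_\mu(-\omega))r/\pi+o(r)$ zeros in $|\lambda|\le r$. It shows that $Z\ne\emptyset$. Taking $\omega$ along a diameter of $\supp f$, it also shows that $\hat f$ does not divide $\hat h_1$.

Letting $R\to\infty$ in Proposition \ref{prop-conn}, we see that $Z$ and $Z_1:=\{\hat f_1=0\}$ are connected manifolds. The product $\hat f_1\hat h_1$ vanishes on $Z$, so one factor vanishes identically on $Z$. That factor is divisible by $\hat f$, because $\nabla\hat f\ne0$ on $Z$. It must therefore be $\hat f_1$. Thus $Z$ is open and closed in $Z_1$, which gives $Z=Z_1$. So $\hat f_1/\hat f$ has no zeros, and \eqref{eq-had}, which is valid for every real direction, yields $f=f_1$. Cancelling $\hat f$ gives $h=h_1$.
\end{proof}

\end{document}
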